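\documentclass[11pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage[a4paper,margin=29mm]{geometry}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools,mathrsfs}
\usepackage{enumitem}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\setlist[enumerate]{label=\textup{(\roman*)},leftmargin=2.8em}

\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\MHM}{MHM}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\age}{age}
\DeclareMathOperator{\relint}{relint}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
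\newcommand{\A}{\mathbb A}
\newcommand{\PP}{\mathbb P}
\newcommand{\LL}{\mathbb L}
\newcommand{\KK}{\mathbb K}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cT}{\mathcal T}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\sM}{\mathscr M}
\newcommand{\sN}{\mathscr N}
\newcommand{\sP}{\mathscr P}
\newcommand{\fg}{\mathfrak g}
\newcommand{\bD}{\mathbf D}
\newcommand{\bG}{\mathbf G}
\newcommand{\bH}{\mathbf H}
\newcommand{\bSigma}{\boldsymbol\Sigma}
\newcommand{\bGamma}{\boldsymbol\Gamma}
\newcommand{\IC}{\mathrm{IC}}
\newcommand{\Firr}{F_{\mathrm{irr}}}
\newcommand{\Forb}{\mathcal F_{\mathrm{orb}}}
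\newcommand{\Fst}{\mathcal F_{\mathrm{st}}}
\newcommand{\Hmid}{H_{\mathrm{mid}}}

\title[Irregular Hodge numbers and K-equivalence]
{Stringy Irregular Hodge Numbers and\\
K-Equivalence of Landau--Ginzburg Models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\raggedbottom

\begin{abstract}
We prove that K-equivalent smooth Deligne--Mumford Landau--Ginzburg
models have the same orbifold irregular Hodge numbers, with no condition
on the potential. The underlying exponential mixed Hodge structures are
isomorphic. It is enough for the K-equivalence to hold in a Zariski
neighbourhood of the critical locus, provided that critical points at
infinity are included.

We also attach to every klt pair with a regular function a stringy
irregular Hodge function, which computes the numbers of all its crepant
Deligne--Mumford resolutions. These results contain Wang's theorem on
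projective crepant subdivisions of toric data and Qin's theorem on the
irregular Hodge numbers of crepant pairs with nondegenerate functions.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Irregular Hodge numbers and crepant modifications}

A smooth Deligne--Mumford Landau--Ginzburg model, or simply a
\emph{model}, is a smooth separated Deligne--Mumford stack $\cU$ of
finite type over $\C$ together with a regular function $w$. The
hypercohomology $H^k(\cU,w)$ of $(\Omega^\bullet_\cU,d+dw\wedge)$
carries the irregular Hodge filtration \cite{Yu,ESY,WangComp}. Let
$\cU_\fg$ run over the \emph{sectors}, that is, the connected components
of the inertia stack, and let $a_\fg$ be their ages. The age-shifted
graded dimensions of the spaces $H^k(\cU_\fg,w)$ form the orbifold
irregular Hodge polynomial $\Forb(\cU,w;x,y)$. This is the invariant in
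the mirror theorem of Harder--Lee \cite{HL}.

Mirror constructions often determine a model only up to the choice of a
crepant resolution, so one needs to know that $\Forb$ does not depend on
that choice. For proper $\cU$ and $w=0$, this follows from the work of
Batyrev, Kontsevich and Yasuda; see \cite{Bat98,Bat99,Yas}. Two cases
with a potential have been settled recently.

Wang \cite[Theorem~1.1]{Wang} considers a quasi-projective stacky
log-$\Q$-Gorenstein fan with convex radial support, and a Laurent
polynomial that is nondegenerate at infinity. He proves that all
projective crepant simplicial subdivisions give the same $\Forb$, and
that the potential enters only through its Newton polytope at infinity.
His proof uses pure sheaves on fans and the coefficient invariance of
\cite{WangCoeff}. The common value is evaluated in \cite{WangMotivic}
when the fan is trivial or the potential is zero.

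Qin \cite[Theorem~1.1]{Qin} considers complements of pole divisors in
smooth projective varieties, for functions that are nondegenerate in the
sense of Katz. He shows by motivic integration that the irregular Hodge
numbers are invariant under crepant equivalence of the compactified
pairs. His hypotheses make the twisted cohomology pure, so that the
individual numbers can be read from a class in a Grothendieck ring.

\subsection{The general invariance problem}

Without purity, such a class does not determine the numbers. For
example, $\Gm\times\PP^1$ and $\A^2\setminus\{0\}$ have the same class,
while their polynomials for $w=0$ are $(1+x)(1+xy)$ and $1+x^2y$. We
show that invariance nevertheless holds for all models.

Two models $(\cU_1,w_1)$ and $(\cU_2,w_2)$ are \emph{K-equivalent} if
there are a smooth stack $\cZ$ and proper birational morphisms
$p_i:\cZ\to\cU_i$, not necessarily representable, such that
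\[
 w_1p_1=w_2p_2,\qquad K_{\cZ/\cU_1}=K_{\cZ/\cU_2}.
\]
No common contraction of $\cU_1$ and $\cU_2$ is assumed. Write $\LL$ for
the operation $(-1)[-2]$ on complexes of mixed Hodge modules. For
$\alpha\in\Q\cap[0,1)$, put
\[
 \sM_\alpha(\cU,w):=\bigoplus_{a_\fg\in\alpha+\Z}
 \LL^{a_\fg-\alpha}\,w_*\Q_{\cU_\fg}\ \in\ D^b\MHM(\A^1).
\]

\begin{theorem}[K-equivalence invariance]\label{thm:K}
If $(\cU_1,w_1)$ and $(\cU_2,w_2)$ are K-equivalent, then
$\sM_\alpha(\cU_1,w_1)\cong\sM_\alpha(\cU_2,w_2)$ for every $\alpha$,
and
\[
 \Forb(\cU_1,w_1;x,y)=\Forb(\cU_2,w_2;x,y).
\]
\end{theorem}

The invariant extends to singular spaces, whether or not they have a
crepant resolution. Let $\cF(V,w)$ denote the ordinary irregular Hodge
polynomial of a smooth $V$.

\begin{theorem}[Stringy irregular Hodge function]\label{thm:stringy}
Let $(X,B)$ be a klt pair and let $w$ be a regular function on $X$.
Choose a log resolution $\pi:Y\to X$, write
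$\pi^*(K_X+B)=K_Y+\sum_{i\in I}(1-a_i)E_i$, and put
$E_J:=\bigcap_{j\in J}E_j$, with $E_\varnothing=Y$. Then
\begin{equation}\label{eq:stringy}
 \Fst(X,B,w;x,y):=\sum_{J\subseteq I}\cF(E_J,w)
 \prod_{j\in J}\frac{xy-(xy)^{a_j}}{(xy)^{a_j}-1}
\end{equation}
is independent of the resolution. If $\cU$ is a smooth stack and
$q:\cU\to X$ is proper and birational with $K_\cU=q^*(K_X+B)$, then
$\Forb(\cU,wq)=\Fst(X,B,w)$.
\end{theorem}

For models with a potential, a weaker relation than K-equivalence is
enough. A \emph{relative compactification} of $(\cU,w)$ is a smooth
stack $\cX$ that contains $\cU$ as the complement of a normal crossing
divisor $D$, and on which $w$ extends to a proper morphism to $\A^1$.
Every model has one \cite{WangComp}. Its \emph{logarithmic critical
locus} is the zero set of $dw$ as a section of $\Omega^1_\cX(\log D)$.
If $w$ is proper, one may take $\cX=\cU$, and this is the usual critical
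locus. Let $\Pi$ be the projector from $\MHM(\A^1)$ onto exponential
mixed Hodge structures.

\begin{theorem}[Invariance along the critical locus]\label{thm:local}
For $i=1,2$, let $\cX_i$ be a relative compactification of a model
$(\cU_i,w_i)$, and let $C_i\subseteq\cX_i$ be any subset containing the
logarithmic critical locus. Let $p_i:\cZ\to\cX_i$ be proper birational
morphisms from a smooth stack, with
\[
 w_1p_1=w_2p_2,\qquad p_1^{-1}(C_1)=p_2^{-1}(C_2)=:C.
\]
Suppose that $C$ has a Zariski open neighbourhood $\cW$ such that
\[
 \cW\cap p_1^{-1}(\cU_1)=\cW\cap p_2^{-1}(\cU_2)=:\cW^\circ,
 \qquad
 K_{\cZ/\cX_1}|_{\cW^\circ}=K_{\cZ/\cX_2}|_{\cW^\circ}.
\]
Then $\Pi\cH^k\sM_\alpha(\cU_1,w_1)\cong\Pi\cH^k\sM_\alpha(\cU_2,w_2)$
for all $k$ and $\alpha$, and $\Forb(\cU_1,w_1)=\Forb(\cU_2,w_2)$.
\end{theorem}

The theorem fails if critical points on the boundary are ignored, and
analytic neighbourhoods of the critical locus do not determine $\Forb$;
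see Remark~\ref{rem:sharp}. Corollary~\ref{cor:qin} recovers Qin's
equality of Hodge numbers and extends it to stacks. In the toric case we
obtain the following statement, in which neither the fan nor the
subdivision is subject to a convexity or projectivity condition.

\begin{corollary}\label{cor:toric}
Let $\bSigma$ be a stacky log-$\Q$-Gorenstein fan, and let $h$ be any
Laurent polynomial regular on $X_\Sigma$. Then $\Forb(U_{\bGamma},h)$ is
the same for all crepant simplicial subdivisions $\bGamma\to\bSigma$. It
depends only on $h$ and the radial support $P_{\bSigma}$. If $h$ is
nondegenerate at infinity, it depends only on $P_{\bSigma}$ and the
Newton polytope at infinity $P_{h,\infty}$.
\end{corollary}

\subsection{Outline of the proof}

The cohomology of a smooth stack $\cY$ need not be pure, but its direct
image on a space $S$ over which $\cY$ is proper is pure. We therefore
integrate over $S$, and bring in the potential only afterwards.

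First, we attach to a simple normal crossing pair $(\cY,B)$ over $S$ a
class $\mu_S(\cY,B)$ in a localized Grothendieck group of mixed Hodge
modules on $S$, and prove that crepant modifications preserve it. The
integrand is Batyrev's \cite{Bat99}, and the absolute form of this
invariance is due to Batyrev and Yasuda \cite{Bat99,Yas}. We prove the
relative form by weak factorization, in the manner of Borisov--Libgober
\cite{BL}, using the version for stacks of \cite{Harper,BR}.

Second, by the decomposition theorem, any invariant of pure complexes on
$S$ that is additive for direct sums extends to the Grothendieck group.
The same principle appears in the work of Bittner \cite{Bittner} and
Bondarko \cite{Bondarko}. We apply it to the isomorphism class of the
direct image under $w:S\to\A^1$. This direct image is usually mixed, but
its isomorphism class retains every cohomological degree. The image of
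$\mu_S(\cY,B)$ is a sum over closed strata in which $S$ no longer
appears. The two sides of a K-equivalence can therefore be treated over
different bases, and Theorems~\ref{thm:K} and~\ref{thm:stringy} follow.

Third, we apply the same principle to another invariant: the image of
compactly supported twisted cohomology in ordinary twisted cohomology,
on a sufficiently small Zariski neighbourhood of $C$. A vanishing cycle
argument, similar to the one used for tame functions in \cite{Sabbah},
shows that this image is the whole twisted cohomology when $C$ contains
the logarithmic critical locus. This proves Theorem~\ref{thm:local}.

The isomorphisms come from the Krull--Schmidt theorem, and we do not
claim that they can be chosen canonically.

\subsection{Organization of the paper}

Section~\ref{sec:background} expresses the irregular Hodge numbers of a
stack through mixed Hodge modules. Section~\ref{sec:classes} proves the
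relative change of variables formula. Theorems~\ref{thm:K}
and~\ref{thm:stringy} are proved in Section~\ref{sec:split}, and
Theorem~\ref{thm:local} in Section~\ref{sec:local}.
Section~\ref{sec:toric} treats toric data.

\section{Landau--Ginzburg models and mixed Hodge modules}
\label{sec:background}

A \emph{stack} is a separated Deligne--Mumford stack of finite type over
$\C$, and a \emph{space} is a separated algebraic space of finite type
over $\C$. A morphism is birational if it restricts to an isomorphism
between dense open substacks. Canonical divisors on birational stacks
are chosen compatibly, so that $K_{\cZ/\cU}$ is the divisor of the
Jacobian. The boundary of a klt pair need not be effective. We use the
same letter for a function and its pullbacks.

\subsection{Orbifold irregular Hodge numbers}

A model $(\cU,w)$ has a \emph{good compactification}: a smooth proper
stack $\cX\supseteq\cU$ with simple normal crossing boundary $D$, on
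which $w$ extends to a morphism to $\PP^1$ \cite{WangComp}. Let $\sP$ be
the pole divisor. For $\alpha\in\Q\cap[0,1)$, the Kontsevich sheaves are
\[
 \Omega_w^p:=\{\xi\in\Omega^p_\cX(\log D):
 dw\wedge\xi\in\Omega^{p+1}_\cX(\log D)\},
 \qquad
 \Omega_w^p(\alpha):=\Omega_w^p\otimes\cO(\lfloor\alpha\sP\rfloor).
\]
The complex $(\Omega_w^\bullet(\alpha),d+dw\wedge)$ gives a spectral
sequence
\begin{equation}\label{eq:ss}
 E_1^{p,q}=H^q(\cX,\Omega^p_w(\alpha))\Longrightarrow H^{p+q}(\cU,w),
\end{equation}
and the $p$-th step of the induced filtration is $\Firr^{p-\alpha}$; see
\cite[\S1]{ESY} and, for stacks, \cite[\S3]{WangComp}. The filtration
does not depend on $\cX$ \cite{Yu,WangComp}. If $\cX$ is a projective
variety, then \eqref{eq:ss} degenerates at $E_1$ \cite{ESY}.

\begin{definition}
The irregular Hodge polynomial and the orbifold irregular Hodge
polynomial of $(\cU,w)$ are the elements
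\begin{align*}
 \cF(\cU,w)&:=\sum_{k,\lambda}\dim\Gr^\lambda_{\Firr}H^k(\cU,w)\,
 x^\lambda y^{k-\lambda},\\
 \Forb(\cU,w)&:=\sum_\fg(xy)^{a_\fg}\cF(\cU_\fg,w)
\end{align*}
of the group ring $\Z[\Q^2]$.
\end{definition}

\subsection{Mixed Hodge modules}

Let $\bD(S)$ be the bounded derived category of mixed Hodge modules on a
space $S$, with its six operations and its weights. For schemes this is
Saito's category \cite{Saito}. For algebraic spaces we use the extension
in \cite{Tubach}. The symbol $\cH^k$ denotes perverse cohomology. For a
stack $\cY$, let $\Q_\cY$ be the unshifted constant Hodge complex on its
coarse space. All direct images are formed on coarse spaces. We use two
standard facts.

\begin{enumerate}[label=\textup{(H\arabic*)}]
\item Mixed Hodge modules have finite length, and the simple ones are
pure. A pure complex of weight zero is a finite direct sum of objects
$\sN[-k]$, where $\sN$ is simple of weight $k$.
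\item If $\cY$ is a smooth stack and $f:\cY\to S$ is proper, then
$f_*\Q_\cY$ is pure of weight zero. Indeed, the coarse space is a
rational homology manifold, and proper direct images preserve purity.
\end{enumerate}

The projector $\Pi$ of Kontsevich--Soibelman \cite{KS} is an exact
idempotent endofunctor of $\MHM(\A^1)$. It commutes with Tate twists and
kills the modules whose perverse sheaf is constant. Let $\Xi(\sN)$ be
the de Rham fibre of $\Pi\sN$, that is, its de Rham cohomology after
twisting by $(\cO,d+dt)$. It carries a functorial irregular Hodge
filtration, whose indices are raised by one under the twist $(-1)$. For
a smooth quasi-projective variety $V$, there is a filtered isomorphism
\begin{equation}\label{eq:fibre}
 \Xi(\cH^kw_*\Q_V)\cong H^k(V,w);
\end{equation}
see \cite{ESY}, \cite[Appendix]{FSY} and \cite[\S2]{QZ}. If the
filtrations are ignored, \eqref{eq:fibre} is the Riemann--Hilbert
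correspondence combined with the projection formula. In that form it is
compatible with pullback, and it holds for smooth stacks by \'etale
descent.

For $A\in\bD(\A^1)$, put
\[
 \cF(A):=\sum_{k,\lambda}\dim\Gr^\lambda_{\Firr}\Xi(\cH^kA)\,
 x^\lambda y^{k-\lambda}.
\]
This is additive for direct sums, depends only on the modules
$\Pi\cH^kA$, and satisfies $\cF(\LL A)=xy\,\cF(A)$.

\subsection{Comparison of the filtrations on a stack}

\begin{proposition}\label{prop:comparison}
For every model $(\cU,w)$, one has $\cF(w_*\Q_\cU)=\cF(\cU,w)$.
Consequently,
\[
 \Forb(\cU,w)=\sum_\alpha(xy)^\alpha\cF(\sM_\alpha(\cU,w)).
\]
\end{proposition}

\begin{proof}
We may assume that $\cU$ is connected, of dimension $n$. Let $\cX$ be a
good compactification. By \cite[Th\'eor\`eme~16.6]{LMB}, Chow's lemma
and resolution of singularities, there is a generically finite
surjection $\pi:\overline V\to\cX$ from a smooth projective variety such
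that $D_V:=\pi^{-1}(D)_{\mathrm{red}}$ has simple normal crossings. Put
$V:=\pi^{-1}(\cU)$ and $\sP_V:=\pi^*\sP$. We show that both filtrations
on $H^k(\cU,w)$ are induced from $H^k(V,w)$.

The morphism $\Q_\cU\to\pi_*\Q_V$ is a split injection, since its
composite with its Verdier dual is a nonzero scalar. Hence
$\Xi(\cH^kw_*\Q_\cU)$ is a filtered direct summand of $H^k(V,w)$, with
underlying subspace $\pi^*H^k(\cU,w)$.

For the filtration defined by \eqref{eq:ss}, fix $p$ and $\alpha$, and
put
\[
 \cE:=\Omega_w^p(\alpha),\qquad
 \cE':=\Omega_w^{n-p}\otimes\cO(\lceil(1-\alpha)\sP\rceil-D).
\]
Define $\cE_V$ and $\cE'_V$ on $\overline V$ in the same way. Near a
point of $\sP$, put $s=1/w$ and choose a splitting
$\Omega^1_\cX(\log D)=\cO\,\frac{ds}s\oplus\mathcal G$. Then
\[
 \textstyle
 \Omega_w^p=s\bigwedge^p\mathcal G\ \oplus\
 \frac{ds}s\wedge\bigwedge^{p-1}\mathcal G.
\]
Away from $\sP$ we have $\Omega_w^p=\Omega^p_\cX(\log D)$. Thus the
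wedge product $\Omega^p_w\otimes\Omega^{n-p}_w\to\omega_\cX(D-\sP)$ is a
perfect pairing of vector bundles, and so is
$\cE\otimes\cE'\to\omega_\cX$.

Pullback of forms maps $\cE$ to $\cE_V$, because
$\pi^*\lfloor\alpha\sP\rfloor\leq\lfloor\alpha\sP_V\rfloor$. It also
maps $\cE'$ to $\cE'_V$. Indeed, along every component of $D_V$, the
integral divisor $\pi^*(\lceil(1-\alpha)\sP\rceil-D)$ has strictly
smaller coefficient than $(1-\alpha)\sP_V$, so it is at most
$\lceil(1-\alpha)\sP_V\rceil-D_V$. Dualizing $\pi^*\cE'\to\cE'_V$ gives
$\cE_V\to\pi^*\cE\otimes\omega_{\overline V/\cX}$, and the composite of
this map with $\pi^*\cE\to\cE_V$ is multiplication by the Jacobian. By
Grauert--Riemenschneider vanishing, $R\pi_*\omega_{\overline V/\cX}$ is
a sheaf. The trace of top-degree forms therefore gives a composite
\[
 \cE\longrightarrow R\pi_*\cE_V\longrightarrow
 \cE\otimes\pi_*\omega_{\overline V/\cX}\longrightarrow\cE,
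\]
which is multiplication by $\deg\pi$.

It follows that $\pi^*$ is injective on the $E_1$-terms of
\eqref{eq:ss}. The spectral sequence of $\overline V$ degenerates, so
that of $\cX$ degenerates too, and $\pi^*$ is injective on $E_\infty$.
Hence $\pi^*:H^k(\cU,w)\to H^k(V,w)$ is injective, and the inverse image
of $\Firr^{p-\alpha}$ is $\Firr^{p-\alpha}$. This proves the first
assertion. Applying it to each sector gives the second.
\end{proof}

\section{Relative stringy classes}\label{sec:classes}

\subsection{The orbifold density}

Let $\KK$ be the fraction field of the group ring $\Z[\LL^\Q]$. For a
$\Z[\LL^{\pm1}]$-module $G$, put $G_\KK:=G\otimes_{\Z[\LL^{\pm1}]}\KK$.
Let $K(S)$ be the Grothendieck group of the triangulated category
$\bD(S)$. A stack $f:\cT\to S$ has the class
\[
 [\cT]:=[f_!\Q_\cT]\in K(S).
\]
This class depends only on the reduced coarse space, and it is additive
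for stratifications. Thus every constructible function
$\delta:\cT\to\KK$ has an integral $\int_\cT\delta\in K(S)_\KK$. For a
vector bundle $\cN$ of rank $r$ on $\cT$,
\begin{equation}\label{eq:projective}
 [\PP(\cN)]=(1+\LL+\dots+\LL^{r-1})[\cT].
\end{equation}
Indeed, the powers of $c_1(\cO(1))$ identify the direct image of
$\Q_{\PP(\cN)}$ with $\bigoplus_{i<r}\LL^i\Q_\cT$. This can be checked
on the fibres of the map of coarse spaces, which are quotients of
$\PP^{r-1}$ by finite groups.

An \emph{SNC pair} $(\cY,B)$ is a smooth stack with a divisor
$B=\sum_{i\in I}(1-a_i)E_i$, where the $E_i$ are distinct smooth
connected divisors with normal crossings and $a_i\in\Q_{>0}$. A morphism
$\sigma:(\cY',B')\to(\cY,B)$ is \emph{crepant} if it is proper and
birational and $K_{\cY'}+B'=\sigma^*(K_\cY+B)$.

Let $(u,\gamma)$ be a point of the inertia stack $I\cY$, so that
$\gamma\in\operatorname{Aut}(u)$. Choose local coordinates
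$z_1,\dots,z_n$ at $u$ that are eigenvectors of $\gamma$ and include an
equation of each $E_i$ through $u$. Let $\gamma$ act on
$\partial/\partial z_k$ by $\exp(2\pi\sqrt{-1}\,\theta_k)$, with
$\theta_k\in[0,1)$. We call $\theta_k$ the \emph{weight} of $z_k$. Put
$b_k:=a_i$ if $z_k$ is the equation of $E_i$, and $b_k:=1$ otherwise.

\begin{definition}[Relative stringy class]
Put $\kappa(a):=(\LL-1)/(\LL^a-1)$. The \emph{density} of $(\cY,B)$ is
the function
\[
 \delta_B(u,\gamma):=\prod_{k=1}^n\LL^{b_k\theta_k}\kappa(b_k)
\]
on $I\cY$. For a morphism from $\cY$ to a space $S$, put
\[
 \mu_S(\cY,B):=\int_{I\cY}\delta_B\ \in\ K(S)_\KK.
\]
\end{definition}

Components with $a_i=1$ do not affect the density. The exponent
$\sum_kb_k\theta_k$ equals $\age(\gamma)+\sum_i(a_i-1)\theta(E_i)$,
where $\theta(E_i)\in[0,1)$ is the weight of $\gamma$ on the fibre of
$\cO(E_i)$. It is therefore independent of the coordinates and constant
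on each sector $\cY_\fg$. Denote its value by $\age_B(\fg)$.

For $J\subseteq I$, let $\cY_{\fg,J}$ be the part of $\cY_\fg$ lying
over $E_J$. It is open and closed in the inertia stack of $E_J$, so it
is smooth and finite over $\cY$. Expanding the product
$\prod_{E_i\ni u}\bigl(1+(\kappa(a_i)-1)\bigr)$ gives
\begin{equation}\label{eq:closed}
 \mu_S(\cY,B)=\sum_{\fg,J}c_{\fg,J}\,[\cY_{\fg,J}],
 \qquad
 c_{\fg,J}:=\LL^{\age_B(\fg)}\prod_{j\in J}(\kappa(a_j)-1).
\end{equation}

\subsection{Blowups and roots}

In the next two lemmas, $(\cY,B)$ is an SNC pair over $S$, and $B'$ is
defined by $K_{\cY'}+B'=\sigma^*(K_\cY+B)$.

\begin{lemma}\label{lem:blowup}
Let $\sigma:\cY'\to\cY$ be the blowup of a smooth nowhere dense centre
$\cC$ that has normal crossings with $\bigcup_iE_i$. Then $(\cY',B')$ is
an SNC pair, and $\mu_S(\cY',B')=\mu_S(\cY,B)$.
\end{lemma}

\begin{proof}
We may assume that $\cC$ is connected, of codimension $c$. Let $\cN$ be
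its normal bundle. At a point $(u,\gamma)$ of $I\cC$, choose the
coordinates above so that $\cC=\{z_1=\dots=z_c=0\}$. The exceptional
divisor has log discrepancy $a_0=b_1+\dots+b_c>0$, which proves the
first assertion.

The densities agree away from $\cC$. Stratify $I\cC$ by connected
locally closed substacks $\cT$ on which the set $\{i:u\in E_i\}$ is
constant. Over $\cT$, the bundle $\cN$ splits into eigenbundles
$\cN_\theta$. Since $\sigma$ is representable, the inverse image of
$\cT$ in $I\cY'$ is the fixed locus $\coprod_\theta\PP(\cN_\theta)$. On
each $\PP(\cN_\theta)$, the function $\delta_{B'}$ is a linear
combination of indicator functions of projective subbundles, namely the
intersections with the strict transforms of the $E_i$. By
\eqref{eq:projective}, its integral is $[\cT]$ times its integral over
one fibre. It is thus enough to show that $\delta_{B'}/\delta_B$ has
integral one on the fibre over $(u,\gamma)$.

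Let $[v]\in\PP(\cN_{\theta,u})$, and choose $l\leq c$ with $v_l\neq0$.
Coordinates at $[v]$ are
\[
 z_l,\qquad z_k/z_l-v_k/v_l\quad(k\leq c,\ k\neq l),\qquad z_k\quad(k>c).
\]
Their weights are $\theta$, the fractional parts $\{\theta_k-\theta\}$,
and $\theta_k$, respectively. The first coordinate defines the
exceptional divisor. For $k\leq c$, the strict transform of $\{z_k=0\}$
contains $[v]$ exactly when $v_k=0$, and $v_k\neq0$ forces
$\theta_k=\theta$. Write $b_{<\theta}$ and $b_{\leq\theta}$ for the sums
of the $b_k$ over the indices $k\leq c$ with $\theta_k<\theta$ and
$\theta_k\leq\theta$, respectively. Since
\[
 a_0\theta+\sum_{k\leq c}b_k\{\theta_k-\theta\}
 =\sum_{k\leq c}b_k\theta_k+b_{<\theta},
\]
we obtain
\[
 \frac{\delta_{B'}([v],\gamma)}{\delta_B(u,\gamma)}
 =\kappa(a_0)\,\LL^{b_{<\theta}}\prod_{v_k\neq0}\kappa(b_k)^{-1}.
\]
For a nonempty subset $T$ of $\{k\leq c:\theta_k=\theta\}$, the points
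$[v]$ with support $T$ form a torus of class $(\LL-1)^{|T|-1}$. The
integral over $\PP(\cN_{\theta,u})$ is therefore
\[
 \frac{\LL^{b_{<\theta}}}{\LL^{a_0}-1}
 \sum_{T\neq\varnothing}\prod_{k\in T}(\LL^{b_k}-1)
 =\frac{\LL^{b_{\leq\theta}}-\LL^{b_{<\theta}}}{\LL^{a_0}-1}.
\]
The sum over $\theta$ telescopes to one.
\end{proof}

\begin{lemma}\label{lem:root}
Let $\sigma:\cY'\to\cY$ be the $r$-th root stack along $E_i$. Then
$(\cY',B')$ is an SNC pair, and $\mu_S(\cY',B')=\mu_S(\cY,B)$.
\end{lemma}

\begin{proof}
The reduced inverse image of $E_i$ has log discrepancy $ra_i$, and the
other log discrepancies are unchanged. The densities agree away from
$E_i$. Let $\cT\subseteq IE_i$ be a stratum on which $\delta_B$ and
$\theta:=\theta(E_i)$ are constant. A lift of $\gamma$ is a choice of an
$r$-th root of its eigenvalue on $\cO(E_i)$. Hence the reduced inverse
image of $\cT$ in $I\cY'$ is a disjoint union of $r$ gerbes over $\cT$,
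indexed by $0\leq j<r$, each of class $[\cT]$. On the $j$-th gerbe, the
new coordinate has weight $(\theta+j)/r$, and the other weights are
unchanged. The assertion follows from
\[
 \sum_{j=0}^{r-1}\LL^{a_i(\theta+j)}\kappa(ra_i)
 =\LL^{a_i\theta}\kappa(a_i).\qedhere
\]
\end{proof}

\subsection{Change of variables}

We use weak factorization in the following form
\cite[Theorem~1.1]{Harper}, \cite[Theorem~D]{BR}. Suppose that a proper
birational map between two smooth stacks identifies dense open substacks
$\cV$ whose complements are simple normal crossing divisors. Then the
two stacks are joined by a finite chain of smooth stacks, each
containing $\cV$ with simple normal crossing complement. Each step, or
its inverse, is a blowup or a root construction along a smooth centre
that lies in the boundary and has normal crossings with it. Each member
of the chain has a morphism to one of the two ends that extends the
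identity of $\cV$.

\begin{proposition}\label{prop:change}
If $\sigma:(\cY',B')\to(\cY,B)$ is a crepant morphism of SNC pairs over
a space $S$, then $\mu_S(\cY',B')=\mu_S(\cY,B)$.
\end{proposition}

\begin{proof}
Choose a dense open substack $\cV$ over which $\sigma$ is an isomorphism
and which misses both boundaries. Functorial principalization
\cite[Theorem~3.35]{Kollar} applies to stacks by \'etale descent. On
each of $\cY$ and $\cY'$, it makes the complement of $\cV$ a simple
normal crossing divisor by blowups of the kind in
Lemma~\ref{lem:blowup}. The two resulting stacks are proper over $\cY$,
so weak factorization applies to them. Altogether, $\cY$ and $\cY'$ are
joined by a chain of blowups, roots and their inverses.

Every member of the chain maps to $\cY$. These maps commute with the
steps, because they do so on $\cV$ and the stacks are normal and
separated. Give each member the crepant pullback of $B$, which is
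supported on its simple normal crossing boundary. Positivity of the log
discrepancies passes along the chain: it is preserved by a blowup or a
root, and it is inherited by the target of such a morphism. Thus
Lemmas~\ref{lem:blowup} and~\ref{lem:root} apply at every step.
\end{proof}

\section{Pure complexes and stringy irregular Hodge numbers}
\label{sec:split}

\subsection{The split Grothendieck group}

Let $\bG$ be the abelian group generated by the isomorphism classes
$\{A\}$ of objects of $\bD(\A^1)$, subject only to the relations
$\{A\oplus A'\}=\{A\}+\{A'\}$. It is a $\Z[\LL^{\pm1}]$-module. Sending
$\LL^a$ to $(xy)^a$ extends $\cF$ to a map
\[
 \cF:\bG_\KK\longrightarrow\operatorname{Frac}\Z[\Q^2].
\]

\begin{lemma}\label{lem:KS}
Suppose that
$\sum_\alpha\LL^\alpha\{A_\alpha\}=\sum_\alpha\LL^\alpha\{A'_\alpha\}$
in $\bG_\KK$, where $\alpha$ runs over a finite subset of
$\Q\cap[0,1)$. Then $A_\alpha\cong A'_\alpha$ for every $\alpha$.
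\end{lemma}

\begin{proof}
For $A\in\bD(\A^1)$, the homomorphism $\End(A)\to\prod_k\End(\cH^kA)$
has finite-dimensional target. Its kernel is nilpotent, by induction on
the cohomological amplitude. Idempotents split in the bounded derived
category of an abelian category \cite{BS}. Hence an indecomposable
object has a local endomorphism ring. Every object is a finite direct
sum of indecomposables, since its total cohomology has finite length. By
the Krull--Schmidt theorem, the indecomposables form a basis of $\bG$,
and $\{A\}$ determines $A$.

The operation $\LL$ shifts degrees, so it permutes this basis without
finite orbits. Thus $\bG$ is free over $\Z[\LL^{\pm1}]$. The elements
$\LL^\alpha\in\KK$ are linearly independent over that ring, and the
lemma follows.
\end{proof}

Call a function $\Theta$ from the isomorphism classes of $\bD(S)$ to
$\bG$ \emph{additive} if
\[
 \Theta(A\oplus A')=\Theta(A)+\Theta(A'),\qquad
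 \Theta(\LL A)=\LL\,\Theta(A).
\]
Compatibility with distinguished triangles is not required.

\begin{proposition}\label{prop:transfer}
Let $(\cY',B')\to(\cY,B)$ be a crepant morphism of SNC pairs, and
suppose that $\cY$ is proper over a space $S$. Write $f$ for all the
induced maps to $S$. For every additive function $\Theta$ on $\bD(S)$,
\[
 \sum_{\fg',J'}c_{\fg',J'}\,\Theta(f_*\Q_{\cY'_{\fg',J'}})
 =\sum_{\fg,J}c_{\fg,J}\,\Theta(f_*\Q_{\cY_{\fg,J}})
 \qquad\text{in }\bG_\KK.
\]
\end{proposition}

\begin{proof}
The classes $[\sN[-k]]=(-1)^k[\sN]$, with $\sN$ simple of weight $k$,
form a basis of $K(S)$, and $\LL$ permutes this basis. Define a
$\Z[\LL^{\pm1}]$-linear map $\Theta^\flat:K(S)\to\bG$ by
\[
 \Theta^\flat\bigl([\sN[-k]]\bigr):=\Theta(\sN[-k]).
\]
By (H1), $\Theta^\flat([A])=\Theta(A)$ whenever $A$ is pure of weight
zero. The strata $\cY_{\fg,J}$ and $\cY'_{\fg',J'}$ are smooth and
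proper over $S$, so by (H2) this applies to their direct images. Now
extend $\Theta^\flat$ to $K(S)_\KK$, apply it to the equality of
Proposition~\ref{prop:change}, and use \eqref{eq:closed} on both sides.
\end{proof}

\subsection{K-equivalence and crepant resolutions}

For an SNC pair $(\cY,B)$ with a regular function $w$, put
\[
 \bH(\cY,B,w):=\sum_{\fg,J}c_{\fg,J}\,\{w_*\Q_{\cY_{\fg,J}}\}
 \ \in\ \bG_\KK.
\]
This definition involves no base. Given a crepant morphism
$(\cY',B')\to(\cY,B)$, apply Proposition~\ref{prop:transfer} with $S$
the coarse space of $\cY$ and $\Theta(A)=\{w_*A\}$. This gives
\begin{equation}\label{eq:H-invariance}
 \bH(\cY',B',w)=\bH(\cY,B,w).
\end{equation}
For a model with zero boundary, the definitions and
Proposition~\ref{prop:comparison} give
\begin{equation}\label{eq:H-orb}
 \bH(\cU,0,w)=\sum_\alpha\LL^\alpha\{\sM_\alpha(\cU,w)\},
 \qquad
 \cF\bigl(\bH(\cU,0,w)\bigr)=\Forb(\cU,w).
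\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:K}]
After blowing up $\cZ$, we may assume that
$B:=-K_{\cZ/\cU_1}=-K_{\cZ/\cU_2}$ has simple normal crossing support.
Its coefficients are nonpositive, so $(\cZ,B)$ is an SNC pair. Both
morphisms $p_i:(\cZ,B)\to(\cU_i,0)$ are crepant. By
\eqref{eq:H-invariance},
\[
 \bH(\cU_1,0,w_1)=\bH(\cZ,B,w_1p_1)=\bH(\cU_2,0,w_2).
\]
The theorem follows from \eqref{eq:H-orb} and Lemma~\ref{lem:KS}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:stringy}]
Put $B_Y:=\sum_i(1-a_i)E_i$. The space $Y$ has no twisted sectors, so by
Proposition~\ref{prop:comparison} the right side of \eqref{eq:stringy}
is $\cF(\bH(Y,B_Y,w))$. Any two log resolutions are dominated by a
third, and \eqref{eq:H-invariance} gives the independence.

Given $q:\cU\to X$, resolve the closure of the common open set in
$\cU\times_XY$ so that the crepant pullback of $B$ has simple normal
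crossing support. Since $(X,B)$ is klt, the result is an SNC pair. It
has crepant morphisms to both $(\cU,0)$ and $(Y,B_Y)$. Hence
$\bH(\cU,0,w)=\bH(Y,B_Y,w)$, and \eqref{eq:H-orb} completes the proof.
\end{proof}

\begin{definition}[Stringy irregular Hodge numbers]
If $\Fst(X,B,w)$ lies in $\Z[\Q^2]$, its coefficients are the
\emph{stringy irregular Hodge numbers} of $(X,B,w)$.
\end{definition}

These numbers exist and are nonnegative whenever $(X,B)$ has a crepant
Deligne--Mumford resolution. Some hypothesis is needed for this. For
projective $X$, $B=0$ and $w=0$, formula \eqref{eq:stringy} is Batyrev's
function $E_{\mathrm{st}}(X;-x,-y)$. It need not be a polynomial
\cite{Bat98}, and it can have negative coefficients \cite{SU}.

\section{Localization along the critical locus}\label{sec:local}

\subsection{The middle cohomology of a germ}

Let $S$ be a space with a proper morphism $w:S\to\A^1$, let
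$C\subseteq S$ be a subset, and let $A\in\bD(S)$. For a Zariski open
neighbourhood $j:V\hookrightarrow S$ of $C$, put
\[
 \Hmid^k(V,A):=\operatorname{im}\bigl(
 \Pi\cH^kw_*j_!j^*A\longrightarrow\Pi\cH^kw_*j_*j^*A\bigr).
\]
For constant coefficients, this is the middle twisted cohomology of
\cite{FSY}. If $V'\subseteq V$, the map for $V'$ factors through the map
for $V$. Hence $\Hmid^k(V',A)$ is a subquotient of $\Hmid^k(V,A)$.
Choose $V$ so that the total length of $\bigoplus_k\Hmid^k(V,A)$ is
minimal. The isomorphism classes of these modules then do not change
when $V$ is shrunk. We can therefore define
\[
 \Theta_C(A):=\sum_k\{\Hmid^k(V,A)[-k]\}\in\bG
 \qquad\text{for all sufficiently small }V\supseteq C.
\]

\begin{lemma}\label{lem:germ}\leavevmode
\begin{enumerate}
\item The function $\Theta_C$ is additive, and $\Theta_C(A)$ depends
only on the restriction of $A$ to a neighbourhood of $C$.
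\item If $f:S'\to S$ is proper and $A'\in\bD(S')$, then
$\Theta_C(f_*A')=\Theta_{f^{-1}(C)}(A')$.
\item Suppose that $C$ contains a closed subset $C_0$ of $S$ that
supports the vanishing cycles $\phi_{w-t}A$ for every $t\in\C$. Then
\[
 \Theta_C(A)=\sum_k\{(\Pi\cH^kw_*A)[-k]\}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) follows from the definition. For (ii), properness gives
$\Hmid^k(V,f_*A')=\Hmid^k(f^{-1}(V),A')$. Moreover, every open
neighbourhood $V'$ of $f^{-1}(C)$ contains $f^{-1}(V)$ for the
neighbourhood $V=S\setminus f(S'\setminus V')$ of $C$.

For (iii), fix $V\supseteq C$ and $t\in\C$. Let $\phi$ be the perverse
exact vanishing cycle functor of $w-t$. The maps
\[
 \phi(j_!j^*A)\longrightarrow\phi(A)\longrightarrow\phi(j_*j^*A)
\]
are isomorphisms over $V$. The middle term is supported on $C_0$. The
outer terms are thus supported on the union of the disjoint closed sets
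$C_0$ and $S\setminus V$. Each splits accordingly, and its summand on
$C_0$ is $\phi(A)$. So the first map is a split surjection and the
second is a split injection.

Vanishing cycles commute with the proper direct image $w_*$ and with
$\cH^k$. Hence the cokernel of the first map and the kernel of the
second map in
\[
 \cH^kw_*j_!j^*A\longrightarrow\cH^kw_*A\longrightarrow\cH^kw_*j_*j^*A
\]
have no vanishing cycles at any point of $\A^1$. Their perverse sheaves
are then constant, and $\Pi$ kills them. Therefore
$\Hmid^k(V,A)\cong\Pi\cH^kw_*A$.
\end{proof}

\begin{lemma}\label{lem:support}
Let $\cX$ be a relative compactification of $(\cU,w)$, and let $\iota$
be the map from a sector $\cU_\fg$ to the coarse space of $\cX$. For
every $t\in\C$, the complex $\phi_{w-t}(\iota_*\Q_{\cU_\fg})$ is
supported on the logarithmic critical locus.
\end{lemma}

\begin{proof}
Take a point outside that locus, with stabilizer $G$, and an analytic
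chart $[W/G]$ around it. After shrinking $W$, there is a vector field
$\xi$ tangent to the boundary $D$ with $\xi(w)=1$. By averaging, we may
take it $G$-invariant. Its flow gives, locally, an equivariant
isomorphism $(W,D)\cong(W_0,D_0)\times\Delta$, in which $w$ is the
projection to the disc $\Delta$. Over this chart, $I\cU$ and each of its
open and closed substacks are products with $\Delta$. Hence the
constructible complex underlying $\iota_*\Q_{\cU_\fg}$ is pulled back
from $W_0/G$, and it has no vanishing cycles.
\end{proof}

\subsection{Invariance along the critical locus}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
The hypotheses are preserved by blowing up $\cZ$. We may thus assume
that $B:=-K_{\cZ/\cX_1}|_{\cW^\circ}$ makes $(\cW^\circ,B)$ an SNC pair.
Let $\varepsilon$ denote the maps from its strata to the coarse space of
$\cZ$. We claim that, for $i=1,2$,
\begin{equation}\label{eq:local}
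 \sum_{\alpha,k}\LL^\alpha
 \bigl\{(\Pi\cH^k\sM_\alpha(\cU_i,w_i))[-k]\bigr\}
 =\sum_{\fg,J}c_{\fg,J}\,
 \Theta_C\bigl(\varepsilon_*\Q_{\cW^\circ_{\fg,J}}\bigr).
\end{equation}
The right side does not depend on $i$. The theorem therefore follows
from the claim by Lemma~\ref{lem:KS} and
Proposition~\ref{prop:comparison}.

Put $\cX_i':=\cX_i\setminus p_i(\cZ\setminus\cW)$ and
$\cV_i:=\cU_i\cap\cX_i'$. Since $p_i^{-1}(C_i)\subseteq\cW$, the open
substack $\cX_i'$ contains $C_i$. Moreover,
\[
 p_i^{-1}(\cV_i)=\cW^\circ\cap p_i^{-1}(\cX_i'),
\]
and $(p_i^{-1}(\cV_i),B)\to(\cV_i,0)$ is crepant. Let $j$ be the
inclusion of the coarse space $S$ of $\cV_i$ into that of $\cX_i$. Apply
Proposition~\ref{prop:transfer} to this crepant morphism and to the
additive function $A\mapsto\Theta_{C_i}(j_*A)$ on $\bD(S)$.

The sectors of $\cV_i$ are the nonempty restrictions of the sectors
$\cU_{i,\fg}$. Over $\cX_i'$, a sector and its restriction have the same
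direct image. By Lemma~\ref{lem:germ}(i), the sum for $\cV_i$ is
therefore
\[
 \sum_\fg\LL^{a_\fg}\,\Theta_{C_i}(\iota_*\Q_{\cU_{i,\fg}}).
\]
By Lemmas~\ref{lem:germ}(iii) and~\ref{lem:support}, this is the left
side of \eqref{eq:local}.

In the sum for $p_i^{-1}(\cV_i)$, Lemma~\ref{lem:germ}(ii) replaces
$\Theta_{C_i}$ on $\cX_i$ by $\Theta_C$ on $\cZ$. The strata of
$p_i^{-1}(\cV_i)$ agree with those of $\cW^\circ$ over the neighbourhood
$p_i^{-1}(\cX_i')$ of $C$. By Lemma~\ref{lem:germ}(i), this sum is the
right side of \eqref{eq:local}.
\end{proof}

Call a rational function $w$ on a smooth proper stack
\emph{nondegenerate} if, near each point of its pole divisor, it has one
of the forms
\begin{equation}\label{eq:normal-form}
 \frac1{z_1^{e_1}\cdots z_l^{e_l}},\qquad
 \frac{z_0}{z_1^{e_1}\cdots z_l^{e_l}}
\end{equation}
in suitable \'etale coordinates. For projective varieties, the following
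is \cite[Theorem~1.1]{Qin}.

\begin{corollary}\label{cor:qin}
For $i=1,2$, let $w_i$ be a nondegenerate function on a smooth proper
stack $\cY_i$, with pole divisor $\sP_i$, and put
$\cU_i:=\cY_i\setminus|\sP_i|$. Suppose that there are birational
morphisms $q_i:\cZ\to\cY_i$ from a smooth proper stack with
\[
 q_1^*w_1=q_2^*w_2,\qquad
 q_1^*(K_{\cY_1}+\sP_1)=q_2^*(K_{\cY_2}+\sP_2).
\]
Then $\Forb(\cU_1,w_1)=\Forb(\cU_2,w_2)$.
\end{corollary}

\begin{proof}
Let $\cX_i\subseteq\cY_i\times\A^1$ be the closure of the graph of
$w_i$, and let $t$ be the coordinate on $\A^1$. Near
$\cX_i\setminus\cU_i$, it has the equation
$z_0=tz_1^{e_1}\cdots z_l^{e_l}$, so $t$ can replace $z_0$ as a
coordinate. Thus $\cX_i$ is a relative compactification of both
$(\cU_i,w_i)$ and $(\cX_i,t)$, and both logarithmic critical loci lie in
$\cU_i$. Theorem~\ref{thm:local}, applied to the identity of $\cX_i$
with $C=\cW=\cU_i$, gives $\Forb(\cU_i,w_i)=\Forb(\cX_i,t)$.

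The projection $\cX_i\to\cY_i$ has Jacobian
$z_1^{e_1}\cdots z_l^{e_l}$, so $K_{\cX_i}$ is the pullback of
$K_{\cY_i}+\sP_i$. Blow up $\cZ$ until $q_1^*w_1$ is a morphism to
$\PP^1$, and remove the fibre over $\infty$. The result is a
K-equivalence between $(\cX_1,t)$ and $(\cX_2,t)$, and
Theorem~\ref{thm:K} applies.
\end{proof}

\begin{remark}[Limits of localization]\label{rem:sharp}
Neither $(\A^1,z)$ nor $(\Gm,z)$ has a critical point, but their
polynomials are $0$ and $x$. So the logarithmic critical points on the
boundary must be included in Theorem~\ref{thm:local}.

The potentials of $(\Gm,z+z^{-1})$ and $(\A^1,z^3-3z)$ are proper. Each
has two nondegenerate critical points, with critical values $\pm2$.
Hence the critical loci have isomorphic analytic neighbourhoods over
$\A^1$. The polynomials are $x+y$ and $x^{1/3}y^{2/3}+x^{2/3}y^{1/3}$.
So the analytic germ along the critical locus does not determine the
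irregular Hodge numbers.
\end{remark}

\section{Toric Landau--Ginzburg data}\label{sec:toric}

We follow the notation of \cite[\S2.2]{Wang}. Let $M$ and $N$ be dual
lattices. A stacky fan $\bSigma$ is a fan $\Sigma$ in $M_\R$ with a
nonzero lattice vector $b_\rho$ on each ray. It is stacky
log-$\Q$-Gorenstein if there is a function $\psi$ on $|\Sigma|$, linear
on each cone, with $\psi(b_\rho)=1$ for all $\rho$. Its radial support
is $P_{\bSigma}=\{\psi\leq1\}$. A subdivision $\bGamma\to\bSigma$ is
crepant if $\psi=1$ on all its stacky vectors. If $\bGamma$ is
simplicial, it defines a smooth toric stack $U_{\bGamma}$ \cite{BCS}.

Let $v_\rho$ be the primitive vector on $\rho$, and put
$B_{\bSigma}:=\sum_\rho(1-\psi(v_\rho))D_\rho$. The pullback of
$K_{X_\Sigma}+B_{\bSigma}$ to a toric stack over $X_\Sigma$ has
coefficient $-\psi(b)$ on the divisor with stacky vector $b$. Thus
$(X_\Sigma,B_{\bSigma})$ is klt, and $U_{\bGamma}\to X_\Sigma$ is a
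crepant resolution of this pair for every crepant simplicial subdivision
$\bGamma$.

\subsection{Arbitrary potentials}

For $c\in\Sigma$, let $O_c$ be the corresponding orbit. Let $\IC_c$ be
the intersection complex of its closure, normalized to restrict to
$\Q_{O_c}$. It is pure of weight zero. The weighted $h^*$-polynomial and
its local part $l^*$ are defined by
\begin{equation}\label{eq:hstar}
 h^*(c;T):=(1-T)^{\dim c}\sum_{m\in c\cap M}T^{\psi(m)}
 =\sum_{\sigma\preceq c}l^*(\sigma;T)\,g([\sigma,c];T),
\end{equation}
where $g$ is Stanley's $g$-polynomial; see \cite[\S5.2]{Wang}. The next
formula is a version with potential of the description of string
cohomology by Borisov--Mavlyutov \cite{BM}.

\begin{proposition}\label{prop:toric}
Let $h\in\C[N]$ be regular on $X_\Sigma$. For every crepant simplicial
subdivision $\bGamma\to\bSigma$,
\[
 \Forb(U_{\bGamma},h)=\Fst(X_\Sigma,B_{\bSigma},h)
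 =\sum_{\sigma\in\Sigma}l^*(\sigma;xy)\,\cF(h_*\IC_\sigma).
\]
This polynomial depends only on $P_{\bSigma}$ and $h$.
\end{proposition}

\begin{proof}
The first equality is Theorem~\ref{thm:stringy}. A smooth subdivision
$\Sigma'$ of $\Sigma$ gives a log resolution $(X_{\Sigma'},B')$ with log
discrepancies $\psi(v_\rho)$. The set $P_{\bSigma}$ determines
$|\Sigma|$ and $\psi$, and two fans with the same support have a common
smooth subdivision. The last assertion therefore follows from
\eqref{eq:stringy}.

For the second equality, take $S=X_\Sigma$. If $\tau\in\Sigma'$ and
$\relint\tau\subseteq\relint c$, then $O_\tau\to O_c$ is a trivial torus
bundle of relative dimension $\dim c-\dim\tau$. Hence
\[
 \mu_S(X_{\Sigma'},B')=\sum_{c\in\Sigma}[O_c]\,(\LL-1)^{\dim c}
 \sum_{\relint\tau\subseteq\relint c}\
 \prod_{\rho\preceq\tau}\frac1{\LL^{\psi(v_\rho)}-1}.
\]
The inner sum is the rational function
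$\sum_{m\in M\cap\relint c}\LL^{-\psi(m)}$. By Stanley reciprocity
\cite{Stanley}, the coefficient of $[O_c]$ is $h^*(c;\LL)$.

For $\sigma\preceq c$, the restriction of $\IC_\sigma$ to $O_c$ is
constant, because $O_c$ has a product neighbourhood. Its stalk is a sum
of powers of $\LL$ with generating polynomial $g([\sigma,c];T)$
\cite{Fieseler,dCMM}. Thus
$[\IC_\sigma]=\sum_{c\succeq\sigma}g([\sigma,c];\LL)[O_c]$, and
\eqref{eq:hstar} gives
\[
 \mu_S(X_{\Sigma'},B')=\sum_\sigma l^*(\sigma;\LL)\,[\IC_\sigma].
\]
Apply the map $\Theta^\flat$ from the proof of
Proposition~\ref{prop:transfer}, with $\Theta(A)=\{h_*A\}$, and then
apply $\cF$.
\end{proof}

\subsection{Nondegenerate potentials}

The Newton polytope at infinity $P_{h,\infty}$ is the convex hull of $0$
and the exponents of $h$. The polynomial $h$ is \emph{nondegenerate at
infinity} if, for every face $F$ not containing $0$, the truncation
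$h_F$ has no critical point on the torus.

\begin{proposition}\label{prop:coefficients}
Among the Laurent polynomials $h$ that are regular on $X_\Sigma$ and
nondegenerate at infinity, $\Fst(X_\Sigma,B_{\bSigma},h)$ depends only
on $Q:=P_{h,\infty}$.
\end{proposition}

Formula \eqref{eq:stringy} reduces this to a statement about smooth
varieties, of the kind proved in \cite{QZ,WangCoeff}. We include the
argument for the case that we need.

\begin{proof}
The function $\nu(m):=\min_{n\in Q}\langle m,n\rangle$ is nonpositive,
and it vanishes on $|\Sigma|$. Choose a smooth projective fan
$\overline\Sigma$ on whose cones $\nu$ is linear, and which has a subfan
$\Sigma'$ subdividing $\Sigma$. After a barycentric subdivision, the
complement of $X_{\Sigma'}$ in $X_{\overline\Sigma}$ is a toric divisor
$D$. The pole divisor of $h$ is $\sP=-\sum_\rho\nu(v_\rho)D_\rho$. Write
$h=s_0/s_\infty$, where $s_\infty$ is the canonical section of
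$\cO(\sP)$.

On an orbit in $|\sP|$, the section $s_0$ is a monomial multiple of
$h_F$ for a face $F$ not containing $0$. By nondegeneracy, $\{s_0=0\}$
is transverse to every such orbit. This transversality condition defines
a Zariski open subset $T\subseteq\C^{Q\cap N}$, which is connected. Let
$E$ be an orbit closure in $X_{\Sigma'}$, and let $\overline E$ be its
closure in $X_{\overline\Sigma}$. We restrict $D$ and $\sP$ to
$\overline E$. By \eqref{eq:stringy}, it suffices to show that
$\cF(E,h)$ is locally constant for $h\in T$.

By transversality, $h|_{\overline E}$ has the local forms
\eqref{eq:normal-form} in coordinates adapted to $D$. For such a
compactification, the spectral sequence \eqref{eq:ss} still computes
$\Firr$ and degenerates at $E_1$; see \cite[\S2]{CY} and \cite{ESY}. The
section $dh$ of $\Omega^1_{\overline E}(\log D)(\sP)$ has no zero on
$|\sP|$. Hence the sheaves $\Omega^p_h(\alpha)$ form a vector bundle on
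$\overline E\times T$, and each number
$\dim H^q(\overline E,\Omega^p_h(\alpha))$ is upper semicontinuous.
Their sum over $p+q=k$ is $\dim H^k(E,h)$. It remains to show that this
sum is locally constant.

One has $\dim H^k(E,h)=\dim H^k(E,h^{-1}(t);\C)$ for $|t|\gg0$; see
\cite{DS} and \cite[\S1.1]{QZ}. The zero locus of $dh$ in
$\overline E\times T$ is proper over $T$ and misses $|\sP|\times T$. So,
locally on $T$, the values of $h$ on that locus are bounded by a
constant $R$. For $|t|>R$, the divisor $\{s_0=ts_\infty\}$ in
$\overline E$ is smooth and transverse to the strata of $D$. By
Ehresmann's theorem, the topological type of $(E,h^{-1}(t))$ is locally
constant in $(h,t)$.
\end{proof}

Propositions~\ref{prop:toric} and~\ref{prop:coefficients} prove
Corollary~\ref{cor:toric}. They also show that \eqref{eq:stringy} agrees
with the stringy polynomial of \cite{Wang} for the nondegenerate data
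considered there. Nondegeneracy cannot be omitted from
Proposition~\ref{prop:coefficients}. On $\A^2$, the functions
$z_1^2+z_2^2$ and $(z_1+z_2)^2$ have the same Newton polytope, while
their polynomials are $xy$ and $(xy)^{1/2}$.

\begin{thebibliography}{dCMM18}

\bibitem[BS01]{BS}
P.~Balmer and M.~Schlichting,
\emph{Idempotent completion of triangulated categories},
J. Algebra \textbf{236} (2001), 819--834.

\bibitem[Bat98]{Bat98}
V.~V.~Batyrev,
\emph{Stringy Hodge numbers of varieties with Gorenstein canonical
singularities}, in \emph{Integrable systems and algebraic geometry},
World Scientific, 1998, 1--32.

\bibitem[Bat99]{Bat99}
V.~V.~Batyrev,
\emph{Non-Archimedean integrals and stringy Euler numbers of
log-terminal pairs}, J. Eur. Math. Soc. \textbf{1} (1999), 5--33.

\bibitem[BR19]{BR}
D.~Bergh and D.~Rydh,
\emph{Functorial destackification and weak factorization of orbifolds},
2019, arXiv:1905.00872.

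\bibitem[Bit04]{Bittner}
F.~Bittner,
\emph{The universal Euler characteristic for varieties of characteristic
zero}, Compos. Math. \textbf{140} (2004), 1011--1032.

\bibitem[Bon10]{Bondarko}
M.~V.~Bondarko,
\emph{Weight structures vs.\ $t$-structures; weight filtrations,
spectral sequences, and complexes (for motives and in general)},
J. K-Theory \textbf{6} (2010), 387--504.

\bibitem[BCS05]{BCS}
L.~Borisov, L.~Chen, and G.~Smith,
\emph{The orbifold Chow ring of toric Deligne--Mumford stacks},
J. Amer. Math. Soc. \textbf{18} (2005), 193--215.

\bibitem[BL03]{BL}
L.~Borisov and A.~Libgober,
\emph{Elliptic genera of singular varieties},
Duke Math. J. \textbf{116} (2003), 319--351.

\bibitem[BM03]{BM}
L.~Borisov and A.~Mavlyutov,
\emph{String cohomology of Calabi--Yau hypersurfaces via mirror
symmetry}, Adv. Math. \textbf{180} (2003), 355--390.

\bibitem[CY18]{CY}
K.-C.~Chen and J.-D.~Yu,
\emph{The K\"unneth formula for the twisted de Rham and Higgs
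cohomologies}, SIGMA \textbf{14} (2018), Paper No.~055.

\bibitem[dCMM18]{dCMM}
M.~A.~de Cataldo, L.~Migliorini, and M.~Musta\c{t}\u{a},
\emph{Combinatorics and topology of proper toric maps},
J. Reine Angew. Math. \textbf{744} (2018), 133--163.

\bibitem[DS93]{DS}
A.~Dimca and M.~Saito,
\emph{On the cohomology of a general fiber of a polynomial map},
Compos. Math. \textbf{85} (1993), 299--309.

\bibitem[ESY17]{ESY}
H.~Esnault, C.~Sabbah, and J.-D.~Yu,
\emph{$E_1$-degeneration of the irregular Hodge filtration},
J. Reine Angew. Math. \textbf{729} (2017), 171--227.

\bibitem[Fie91]{Fieseler}
K.-H.~Fieseler,
\emph{Rational intersection cohomology of projective toric varieties},
J. Reine Angew. Math. \textbf{413} (1991), 88--98.

\bibitem[FSY22]{FSY}
J.~Fres\'an, C.~Sabbah, and J.-D.~Yu,
\emph{Hodge theory of Kloosterman connections},
Duke Math. J. \textbf{171} (2022), 1649--1747.

\bibitem[HL24]{HL}
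A.~Harder and S.~Lee,
\emph{Irregular Hodge numbers of stacky Clarke mirror pairs},
2024, arXiv:2408.09016.

\bibitem[Har17]{Harper}
A.~Harper,
\emph{Factorization for stacks and boundary complexes},
2017, arXiv:1706.07999.

\bibitem[Kol07]{Kollar}
J.~Koll\'ar,
\emph{Lectures on resolution of singularities},
Ann. of Math. Stud., vol.~166, Princeton University Press, 2007.

\bibitem[KS11]{KS}
M.~Kontsevich and Y.~Soibelman,
\emph{Cohomological Hall algebra, exponential Hodge structures and
motivic Donaldson--Thomas invariants},
Commun. Number Theory Phys. \textbf{5} (2011), 231--352.

\bibitem[LMB00]{LMB}
G.~Laumon and L.~Moret-Bailly,
\emph{Champs alg\'ebriques}, Springer, 2000.

\bibitem[Qin26]{Qin}
Y.~Qin,
\emph{On the invariance of irregular Hodge numbers under crepant
birational equivalences}, 2026, arXiv:2607.12531.

\bibitem[QZ26]{QZ}
Y.~Qin and D.~Zhang,
\emph{Classical and irregular Hodge numbers}, 2026, arXiv:2603.06040.

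\bibitem[Sab06]{Sabbah}
C.~Sabbah,
\emph{Hypergeometric periods for a tame polynomial},
Port. Math. \textbf{63} (2006), 173--226.

\bibitem[Sai90]{Saito}
M.~Saito,
\emph{Mixed Hodge modules},
Publ. Res. Inst. Math. Sci. \textbf{26} (1990), 221--333.

\bibitem[SU26]{SU}
M.~Satriano and J.~Usatine,
\emph{A counter-example to Batyrev's conjecture on the non-negativity of
stringy Hodge numbers}, 2026, arXiv:2607.19184.

\bibitem[Sta74]{Stanley}
R.~P.~Stanley,
\emph{Combinatorial reciprocity theorems},
Adv. Math. \textbf{14} (1974), 194--253.

\bibitem[Tub24]{Tubach}
S.~Tubach,
\emph{Mixed Hodge modules on stacks}, 2024, arXiv:2407.02256.

\bibitem[Wan26a]{WangComp}
H.~Wang,
\emph{Compactification independence of the irregular Hodge filtration on
Deligne--Mumford stacks}, 2026, arXiv:2608.06234.

\bibitem[Wan26b]{WangCoeff}
H.~Wang,
\emph{Irregular Hodge bundles for Deligne--Mumford Landau--Ginzburg
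families with fixed pole orders}, 2026, arXiv:2609.26239.

\bibitem[Wan26c]{Wang}
H.~Wang,
\emph{Stringy irregular Hodge numbers for non-simplicial toric
Landau--Ginzburg data}, 2026, arXiv:2609.29579.

\bibitem[Wan26d]{WangMotivic}
H.~Wang,
\emph{Motivic vanishing cycles at infinity and toric Landau--Ginzburg
mirror symmetry}, 2026, arXiv:2610.00289.

\bibitem[Yas06]{Yas}
T.~Yasuda,
\emph{Motivic integration over Deligne--Mumford stacks},
Adv. Math. \textbf{207} (2006), 707--761.

\bibitem[Yu14]{Yu}
J.-D.~Yu,
\emph{Irregular Hodge filtration on twisted de Rham cohomology},
Manuscripta Math. \textbf{144} (2014), 99--133.

\end{thebibliography}

\end{document}
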